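\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\rmt}{\mathrm{t}}

\begin{document}

\title{Quantum Invariants of Ribbon Surfaces via Naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the four theorems by which Beliakova, De Renzi, and Faes obtain quantum invariants of $4$-dimensional $2$-handlebodies, of graphs in their boundary, and of ribbon surfaces inside them. The underlying functor is constructed from two naturality lemmas. All slides and the cup move follow from one formula, and band slides and band swims turn out to be the same crossing change. The proof applies to every ribbon category that admits Lyubashenko's end, and needs neither unimodularity nor the conditions defining central elements and quantum characters.
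\end{abstract}

\maketitle

\section{Introduction}

A surface in a smooth $4$-manifold can be drawn on top of a Kirby diagram as an unlink with bands, and Hughes, Kim, and Miller found a complete set of moves for these drawings \cite{HKM18}. This makes surfaces accessible to quantum topology. Bobtcheva and Messia had evaluated Kirby diagrams using unimodular ribbon Hopf algebras \cite{BM02}, while Lee and Yetter evaluated banded unlinks using modules over Frobenius algebras in ribbon fusion categories \cite{LY23}. Beliakova, De Renzi, and Faes extended both constructions to unimodular ribbon categories \cite{BDF25}. In this paper, we give a simpler proof of their main results.

\subsection{Main results}

Let $\calC$ be a ribbon category admitting the end
\[
 \calE = \int_{X \in \calC} X \otimes X^*.
\]
Every finite ribbon category does, so this includes the setting of \cite{BDF25}. We fix a Hennings form $\varphi : \calE \to \one$ and a compatible Bobtcheva--Messia element $w : \one \to \calE$, as defined in Section~\ref{S:forms}. We write $L_{w,\varphi}$ for a Kirby link $L$ with $w$ on its dotted components and $\varphi$ on the others. Labeled links and graphs are evaluated by the functor $F_\calC$ of Section~\ref{S:functor}. The following are the four theorems of \cite[Section~1.4]{BDF25}.

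\begin{introthm}[Section~\ref{S:handlebodies}]\label{T:1}
 The scalar $F_\calC(L_{w,\varphi})$ is unchanged by $2$-deformations of $L$.
\end{introthm}

A banded unlink form $\psi$ turns a banded unlink $U \cup B$ into a labeled Kirby link $L'_{\psi,w,\varphi}(U,B)$.

\begin{introthm}[Section~\ref{S:surfaces_forms}]\label{T:2}
 For every banded unlink form $\psi$ compatible with $w$ and $\varphi$, the scalar $F_\calC(L_{w,\varphi} \cup L'_{\psi,w,\varphi}(U,B))$ is unchanged by band moves of $L \cup U \cup B$.
\end{introthm}

For the last two statements, let $\rmt$ be a trace on an ideal $\calI \subset \calC$, and let $T_V(G)$ denote a closed ribbon graph $G$ cut open along an edge labeled by $V \in \calI$.

\begin{introthm}[Section~\ref{S:graphs}]\label{T:3}
 If all edges of $G$ are $\varphi$-compatible, then the scalar $\rmt_V(F_\calC(L_{w,\varphi} \cup T_V(G)))$ does not depend on the cut, and is unchanged by $2$-deformations of $L \cup G$.
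\end{introthm}

A banded unlink module $\calV$ over a Frobenius algebra $\calF$ turns a non-empty oriented banded unlink into a ribbon graph $G_{\calV,\calF}(U,B)$.

\begin{introthm}[Section~\ref{S:surfaces_modules}]\label{T:4}
 If $\calV \in \calI$ and $\calF$ is $\varphi$-compatible, then the scalar $\rmt_\calV(F_\calC(L_{w,\varphi} \cup T_\calV(G_{\calV,\calF}(U,B))))$ is unchanged by band moves of $L \cup U \cup B$.
\end{introthm}

The dictionary between moves of diagrams and deformations of handlebodies and surfaces is purely topological, and we do not reprove it. Section~\ref{S:example} recalls it, and shows that Theorem~\ref{T:4} needs a proviso on framings when it is read as a statement about surfaces.

\subsection{Relation to earlier work}

In \cite[Appendix~A]{BDF25}, dotted components are dragged to the bottom of the diagram and undotted ones to the top. Five independence checks are made for each of the two kinds, following \cite[Proposition~3.1]{DGGPR19}, which is also the proof referred to in the recent account \cite{D26}. Four computations then treat four moves, and band slides and band swims require one further argument each. We replace this as follows.
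\begin{itemize}
 \item A dotted circle stays in place, and acts as a natural endomorphism (Lemma~\ref{L:disks}). The bottom half of the construction disappears.
 \item A finger dragged to the top behaves like the tensor unit under every natural transformation (Lemma~\ref{L:finger}). This settles paths, framings, and basepoints together, and makes centrality and the quantum character condition unnecessary.
 \item The formula for a slide also gives the cup move (Equation~\eqref{E:slide}).
 \item Band slides and band swims are both instances of Lemma~\ref{L:crossing}(2).
\end{itemize}

Several ingredients are borrowed. Evaluating opened links on a (co)end, and expressing slides through its product and coproduct, is due to Lyubashenko \cite{L95}, and was developed by Virelizier \cite{V06}. Our rule for dotted circles is a categorical form of that of \cite{BM02}, and is close to the cutting morphism used in \cite{CGHP23}. Lemma~\ref{L:finger} plays the role that ad-invariance plays for Hopf algebras, as in \cite{H06}. The use of an auxiliary canceling pair in Lemma~\ref{L:crossing} comes from \cite[Section~2.2]{BP11}, and the reduction of a band to one dotted circle comes from \cite{BDF25}. The brief deductions of Theorems~\ref{T:3} and~\ref{T:4} are essentially those of \cite{GPV13,LY23,BDF25}. All of these arguments are carried out below. Apart from elementary $3$-dimensional topology, our proofs quote only the existence of the Reshetikhin--Turaev functor.

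\section{Topological preliminaries}

In this section, we list the moves. Links and graphs lie in the cube $[0,1]^3$. Diagrams carry the blackboard framing and are read from bottom to top.

\subsection{Kirby links and $2$-deformations}

A \textit{Kirby link} $L = L_1 \cup L_2$ consists of a \textit{dotted} unlink $L_1$ and a disjoint framed link $L_2$, both unoriented. We call the components of $L_2$ \textit{green}. To \textit{slide} a strand over a different, green component $K$ is to band sum it with the push-off of $K$ along the framing. A \textit{canceling pair} is an arbitrary green component together with a small dotted meridian of it.

A \textit{$2$-deformation} is a sequence of isotopies, slides of green components, and creations or removals of canceling pairs. In the presence of a ribbon graph $G$, the edges of $G$ are allowed to slide too. We will also meet \textit{chain pairs}: a chain pair at a strand $s$ is a small $0$-framed green circle beside $s$, together with a small dotted circle going once around both.

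\subsection{Banded unlinks and band moves}\label{S:band_moves}

A \textit{banded unlink} $L \cup U \cup B$ consists of a Kirby link $L$, a $0$-framed link $U$ such that $L_1 \cup U$ is an unlink, and a set $B$ of framed arcs, or \textit{bands}, ending on $U$. Thus $U \cup B$ is a framed trivalent graph. It is \textit{oriented} if $U$ is oriented and all bands meet it from the left.

Any given band $\beta$ can be shrunk by isotopy to a short horizontal segment, joining a vertical strand $u$ of $U$ on the left to another one $u'$ on the right. The \textit{band moves} of \cite[Section~2.4]{BDF25} are the following, together with their inverses.
\begin{itemize}
 \item \textit{Kirby moves}: isotopies of framed graphs, $2$-deformations of $L$, and slides of bands over green components.
 \item \textit{Cup}: if $u$ closes up to a small circle meeting nothing else, erase this circle and $\beta$.
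 \item \textit{Swim}: if a band or a green strand pierces the plane of the diagram just left of $u$, move it along $\beta$ to the right of $u'$.
 \item \textit{Band slide}: if another band arrives from below between $u$ and $u'$, and ends on $u$ just under $\beta$, move its end to $u'$.
\end{itemize}

\section{Algebraic preliminaries}

In this section, we describe the labels. We take $\calC$ strict, with braiding $c$, twist $\vartheta$, and duality morphisms $\ev_X : X^* \otimes X \to \one$ and $\coev_X : \one \to X \otimes X^*$. We identify $X^{**}$ with $X$.

By \cite[Theorem~I.2.5]{T94}, there is a monoidal functor from isotopy classes of $\calC$-labeled ribbon graphs to $\calC$ that sends crossings, kinks, caps, and cups to these morphisms, and coupons to their labels. Under this \textit{Reshetikhin--Turaev functor}, parallel strands correspond to tensor products, reversed strands correspond to duals, and strands labeled by $\one$ can be erased.

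\subsection{The end}

The end comes with morphisms $i_X : \calE \to X \otimes X^*$, dinatural in $X$, through which every dinatural family $A \to X \otimes X^*$ factors uniquely. By duality, the same holds when the target has further tensor factors, and hence for several variables at once. Set $m_X = \id_X \otimes \ev_X \otimes \id_{X^*}$. The product, coproduct, counit, and antipode of $\calE$ are defined by
\begin{align*}
 i_X \mu &= m_X (i_X \otimes i_X), &
 (i_X \otimes i_Y) \Delta &= (\id_X \otimes c_{Y \otimes Y^*,X^*})\, i_{X \otimes Y}, \\
 \varepsilon &= i_\one, &
 i_X S &= (\vartheta_X \otimes \id_{X^*})\, c_{X^*,X}\, i_{X^*}.
\end{align*}
We will not need the Hopf algebra axioms.

The end acts naturally on every object $Z$ by
\[
 \alpha_Z = (\id_Z \otimes \ev_Z)(i_Z \otimes \id_Z) : \calE \otimes Z \to Z.
\]
In these terms, the universal property says that every family $P \otimes Z \to Q \otimes Z$ natural in $Z$ can be written as
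\begin{equation}\label{E:natural}
 (\delta \otimes \alpha_Z)(\id_P \otimes \coev_{\calE^*} \otimes \id_Z)
\end{equation}
for a unique $\delta : P \otimes \calE^* \to Q$.

An element $w : \one \to \calE$ gives a natural endomorphism $w_Z = \alpha_Z(w \otimes \id_Z)$. From the definitions,
\[
 i_Z w = (w_Z \otimes \id_{Z^*}) \coev_Z, \qquad i_Z S w = (\id_Z \otimes w_{Z^*}) \coev_Z.
\]
Therefore $Sw = w$ implies
\begin{equation}\label{E:dual}
 w_{Z^*} = (w_Z)^*.
\end{equation}

\subsection{Forms and elements}\label{S:forms}

All elements $w$ and forms $\chi : \calE \to \one$ are from now on antipode-invariant, meaning that $Sw = w$ and $\chi S = \chi$.

\begin{definition}
 Let $\varphi$ be a form. A form $\chi$, respectively an object $V$, is \textit{$\varphi$-compatible} if
 \begin{equation}\label{E:compatible}
  (\chi\mu \otimes \varphi)(\id_\calE \otimes \Delta) = \chi \otimes \varphi,
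  \quad \text{respectively} \quad
  (i_V \otimes \varphi)\Delta = \coev_V\, \varphi.
 \end{equation}
 The form $\varphi$ is a \textit{Hennings form} if it is itself $\varphi$-compatible. A compatible \textit{Bobtcheva--Messia element} is then an element $w$ with
 \begin{equation}\label{E:BM}
  \varphi\mu(w \otimes \id_\calE) = \varepsilon,
 \end{equation}
 and a compatible \textit{banded unlink form} is a $\varphi$-compatible form $\psi$ with
 \begin{equation}\label{E:BU}
  (\psi\mu \otimes \psi)(\id_\calE \otimes \Delta w) = \psi.
 \end{equation}
\end{definition}

In \cite{BDF25}, elements are moreover required to be central, and forms to be quantum characters.

\subsection{Traces and modules}

An \textit{ideal} $\calI \subset \calC$ is a full subcategory stable under retracts and under tensoring with arbitrary objects. A \textit{trace} on it is a family of scalar-valued maps $\rmt_V$ on $\mathrm{End}_\calC(V)$, for $V \in \calI$, that is cyclic and satisfies $\rmt_{V \otimes X}(f) = \rmt_V(\ptr_{\mathrm R}(f))$. Here $\ptr_{\mathrm R}$ closes the right strand. Conjugating by the braiding gives the same property for the left partial trace $\ptr_{\mathrm L}$.

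Let $\calF$ be a Frobenius algebra in $\calC$. Its copairing $b = \Delta_\calF \eta_\calF$ satisfies
\begin{equation}\label{E:Frobenius}
 (\mu_\calF \otimes \id_\calF)(\id_\calF \otimes b) = \Delta_\calF = (\id_\calF \otimes \mu_\calF)(b \otimes \id_\calF).
\end{equation}
A left action $\rho : \calF \otimes \calV \to \calV$ induces a right action $\bar\rho$ on $\calV^*$, defined by $\ev_\calV(\bar\rho \otimes \id_\calV) = \ev_\calV(\id_{\calV^*} \otimes \rho)$.

\begin{definition}
 The module $\calV$ is a \textit{banded unlink module} if the endomorphism
 \[
  \calB = (\bar\rho \otimes \rho)(\id_{\calV^*} \otimes b \otimes \id_\calV)
 \]
 of $\calV^* \otimes \calV$ satisfies $\calB^* = \calB$ and $\ptr_{\mathrm L}(\calB) = \id_\calV$, and is \textit{transparent}, meaning that $(\calB \otimes \id_Z)\, c_{Z,\calV^* \otimes \calV}\, c_{\calV^* \otimes \calV,Z} = \calB \otimes \id_Z$ for all $Z$.
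\end{definition}

In \cite[Section~3.8]{BDF25}, the equality $\calB^* = \calB$ is ensured by asking $\calF$ to be \textit{ribbon}. We need nothing else from that condition.

\section{Quantum invariants}

In this section, we define $F_\calC$ and prove Theorems~\ref{T:1}--\ref{T:4}.

\subsection{Evaluation of Kirby graphs}\label{S:functor}

A \textit{Kirby graph} $\Gamma$ is the disjoint union of a $\calC$-labeled ribbon graph, whose edges we call \textit{black}, and a Kirby link with an element on each dotted circle and a form on each green component.

Suppose first that nothing is green. Choose disjoint spanning disks for the dotted circles, and line up the edges through each disk vertically. Replace a circle labeled by $w$ with the coupon $w_Z$, where $Z$ is the tensor product of the labels of these edges, dualized for those that point down. Then apply the Reshetikhin--Turaev functor.

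In general, orient the green components $K_1,\ldots,K_n$. Pull a \textit{finger} out of each $K_j$ along a framed arc to the top face of the cube, and cut off its tip, in such a way that the left end points up. We call the result $T$ an \textit{opening} of $\Gamma$. Fingers may end anywhere among the black ends, but we write them on the left. Labeling the green arcs by arbitrary objects $X_1,\ldots,X_n$, we obtain morphisms
\[
 T_{X_1,\ldots,X_n} : A \to X_1 \otimes X_1^* \otimes \cdots \otimes X_n \otimes X_n^* \otimes A',
\]
where $A$ and $A'$ correspond to the black ends. They are dinatural, because a coupon on a green arc can be moved along it through crossings and through the natural coupons $w_Z$. Hence
\[
 T_{X_1,\ldots,X_n} = (i_{X_1} \otimes \cdots \otimes i_{X_n} \otimes \id_{A'}) f_T
\]
for a unique $f_T$. If $\chi_j$ labels $K_j$, the \textit{value} of $T$ is
\[
 F_\calC(\Gamma) = (\chi_1 \otimes \cdots \otimes \chi_n \otimes \id_{A'}) f_T.
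\]

\begin{proposition}\label{P:functor}
 The morphism $F_\calC(\Gamma)$ depends only on the isotopy class of $\Gamma$, and $F_\calC$ preserves compositions and tensor products.
\end{proposition}

The proof is in Appendix~\ref{A:functor}. This is the functor of \cite[Section~4.2]{BDF25}. Indeed, there the strands through a dotted circle are dragged to the bottom and closed by $i_Z w$, which is a cup carrying the coupon $w_Z$.

Notice that $F_\calC$ is \textit{local}. If an identity between ribbon graphs in a ball holds for all labels of the green arcs in it, then it can be used inside any Kirby graph, since disks and fingers can be chosen to miss the ball.

\subsection{Invariants of $4$-dimensional $2$-handlebodies}\label{S:handlebodies}

Let $\varphi$, $w$, and, when needed, $\psi$ be as in Section~\ref{S:forms}. A green or black strand is $\varphi$-compatible if its label is.

\begin{proposition}\label{P:moves}
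 The following operations do not change $F_\calC$:
 \begin{enumerate}
  \item sliding a $\varphi$-compatible strand over a component labeled by $\varphi$;
  \item removing a chain pair labeled by $w$ and $\psi$ at a strand labeled by $\psi$;
  \item removing a canceling pair labeled by $w$ and $\varphi$.
 \end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{A:moves}.

\begin{proof}[Proof of Theorem~\ref{T:1}]
 Apply Proposition~\ref{P:functor} to isotopies, and Proposition~\ref{P:moves} to slides and canceling pairs.
\end{proof}

\subsection{Invariants of ribbon surfaces from forms}\label{S:surfaces_forms}

\begin{lemma}\label{L:crossing}
 Let $d$ be a small dotted circle labeled by $w$ around a row of vertical $\varphi$-compatible strands.
 \begin{enumerate}
  \item Suppose the rightmost strand is the left half of a round circle $K$ labeled by $\varphi$ and lying in the plane of the diagram. Anything may pierce the inside of $K$. Then $F_\calC$ is unchanged if we erase $K$ and $d$, and reroute the other strands of the row along the right half of $K$.
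  \item Passing any strand or any other dotted circle through the whole row does not change $F_\calC$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Sliding the nearest strand over $K$ moves it from the left half of $K$ to the right half, and hence out of $d$. Do this to all the strands in turn. Then $K$ and $d$ form a canceling pair.

 (2) Let the moving strand or circle pierce the plane at a point $p$ to the right of the row. Create a canceling pair consisting of a round circle $K$ about $p$, whose left half runs through $d$, and a meridian $d'$ of its right half. After applying (1), the row passes to the right of $p$, encircled by $d'$ in place of $d$. The dotted circles form an unlink throughout, since $d$ and $d'$ bound small disks missing all the others.
\end{proof}

The link $L'_{\psi,w,\varphi}(U,B)$ is defined as follows. Make $U$ green, with label $\psi$. Replace each band $\beta$ by the boundary $K_\beta$ of a thin flat ribbon along it, stopping just short of $U$, with label $\varphi$. At each end of $\beta$, place a small dotted circle labeled by $w$ around $U$ and the tip of $K_\beta$.

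\begin{proof}[Proof of Theorem~\ref{T:2}]
 Kirby moves are covered by Propositions~\ref{P:functor} and~\ref{P:moves}, a slide of $\beta$ being two slides of $K_\beta$. For the other moves, take $\beta$ short, as in Section~\ref{S:band_moves}. Apply Lemma~\ref{L:crossing}(1) to $K_\beta$ and its left dotted circle. All that remains of $\beta$ is one dotted circle $d$ around $u$ and $u'$.

 A cup move is now the removal of a chain pair. A swim passes one or two strands through the row $u,u'$, so Lemma~\ref{L:crossing}(2) applies.

 For a band slide, we see below $d$ four vertical strands $u,k,k',u'$, from left to right. The middle two are joined by a cap, which is the tip of the moving band. Its dotted circle $e$ surrounds $u,k$ before the move and $k',u'$ after it. Place $e$ perpendicular to the plane of the diagram. It meets the plane at two points, one between $k$ and $k'$ and one to the left of $u$. Turn $e$ about the first point, so that the second travels above the cap and arrives to the right of $u'$. This performs the move, while $e$ passes once through the row $u,u'$ and through nothing else. So Lemma~\ref{L:crossing}(2) applies again.
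\end{proof}

\subsection{Invariants of graphs in the boundary from traces}\label{S:graphs}

Let $\Gamma$ be a closed Kirby graph with a black edge labeled by $V \in \calI$. Pulling this edge out along an arc and cutting it gives a Kirby graph $\Gamma_V$, with one incoming and one outgoing end, whose closure is $\Gamma$. Set
\[
 F'_\calC(\Gamma) = \rmt_V(F_\calC(\Gamma_V)).
\]
Given a second cut $\Gamma_{V'}$, make the two arcs disjoint and cut along both. This gives a Kirby graph $\Gamma_{V,V'}$ whose right and left partial closures are $\Gamma_V$ and $\Gamma_{V'}$. Since $F_\calC$ is a monoidal functor,
\[
 \rmt_V(F_\calC(\Gamma_V)) = \rmt_{V \otimes V'}(F_\calC(\Gamma_{V,V'})) = \rmt_{V'}(F_\calC(\Gamma_{V'})).
\]
Thus $F'_\calC(\Gamma)$ is independent of the cut, and is an isotopy invariant.

\begin{proof}[Proof of Theorem~\ref{T:3}]
 By general position, the cutting arc can be chosen away from any given slide or canceling pair. Then Proposition~\ref{P:moves} applies to the cut graph.
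\end{proof}

\subsection{Invariants of ribbon surfaces from modules}\label{S:surfaces_modules}

The black graph $G_{\calV,\calF}(U,B)$ carries $\calV$ on $U$ and $\calF$ on the bands, with a coupon $b$ in the middle of each band and a coupon $\rho$ at each end. A short band therefore evaluates to $\calB$. It does not matter which end is placed on the left, because $\calB^* = \calB$.

\begin{proof}[Proof of Theorem~\ref{T:4}]
 Cut $U$ away from the move. Kirby moves are covered by Propositions~\ref{P:functor} and~\ref{P:moves}, since the only black edges that slide are labeled by $\calF$. The other moves are local identities. The cup move is $\ptr_{\mathrm L}(\calB) = \id_\calV$, and the swim is the transparency of $\calB$. The band slide is
 \[
  \calB (\bar\rho \otimes \id_\calV)
  = (\bar\rho \otimes \rho)(\id_{\calV^*} \otimes \Delta_\calF \otimes \id_\calV)
  = \calB (\id_{\calV^*} \otimes \rho),
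 \]
 which follows from associativity of the actions and Equation~\eqref{E:Frobenius}.
\end{proof}

\section{Topological interpretation and an example}\label{S:example}

Two Kirby links present $2$-equivalent handlebodies exactly when they are related by a $2$-deformation \cite[Proposition~2.2.8]{BP11}. For ribbon surfaces, $1$-isotopy corresponds to $2$-deformations together with the moves of \cite{HKM18} other than the cap move, see \cite[Section~2.4]{BDF25}. The list of \cite{HKM18} goes beyond that of Section~\ref{S:band_moves} in two respects.

First, it includes slides over dotted circles. These are instances of Lemma~\ref{L:crossing}(2), so they preserve all four invariants. For Theorem~\ref{T:4}, we use here spanning disks for $L_1$ that miss $U$.

Second, it regards $U$ as unframed, so that a kink of $U$ may be moved past the end of a band. This is an isotopy of the link used in Theorem~\ref{T:2}. It also preserves the invariant of Theorem~\ref{T:4} whenever $\vartheta_\calV$ commutes with the action of $\calF$, for instance when it is a scalar.

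Some such hypothesis is necessary. Let $\calC$ be the category of finite-dimensional $\mathbb{Z}/4$-graded complex vector spaces, with braiding $\mathrm{i}^{mn}$ in degrees $m,n$ and twist $\mathrm{i}^{m^2}$ in degree $m$. Let $\rmt$ be the usual trace, and let $L = \varnothing$. Take $\calV = \mathbb{C}_0 \oplus \mathbb{C}_1$ and $\calF = \calV \otimes \calV^*$, as in \cite[Section~5.3]{BDF25}. Then $\calB = \coev_{\calV^*} \ev_\calV$, so the invariant is that of the framed link obtained by surgery along the bands. A round circle with one band along a diameter gives $(\dim \calV)^2 = 4$. Adding opposite kinks to its two arcs gives
\[
 \mathrm{tr}(\vartheta_\calV)\, \mathrm{tr}(\vartheta_\calV^{-1}) = (1+\mathrm{i})(1-\mathrm{i}) = 2,
\]
although both diagrams present the same annulus in $D^4$. Hence, when Theorem~\ref{T:4} is phrased in terms of surfaces, as in \cite[Section~4.6]{BDF25}, one must either restrict $\calV$ or retain the framings of the arcs of $U$.

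\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{P:functor}}\label{A:functor}

\begin{lemma}\label{L:disks}
 The evaluation of a Kirby graph without green components does not depend on the disks, nor on the way edges are lined up. It is therefore an isotopy invariant.
\end{lemma}

\begin{proof}
 Turning a disk over has no effect, by Equation~\eqref{E:dual}. Suppose that one disk $D$ is replaced by a disk $D'$ with the same boundary, whose interior misses all the chosen disks. The sphere $D \cup D'$ bounds a ball, which we view as a cylinder from $D$ to $D'$. Its content evaluates to a morphism $h : Z \to Z'$, and the two evaluations agree because $h w_Z = w_{Z'} h$. Taking $D'$ parallel to $D$ shows that the lining up is irrelevant.

 Any two systems of disks are related by such replacements, by the usual innermost circle argument. Indeed, both induce the Seifert framing, so we may assume that their interiors meet transversely in circles. Choose a circle that is innermost in the second system. In the first system, replace the subdisk it bounds with the innermost one, and push the new disk off the old one. This lowers the number of circles. When none is left, replace the disks one at a time.
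\end{proof}

The two sides of the $j$th finger form a single strand labeled by $V = X_j \otimes X_j^*$. The value of an opening still makes sense when green arcs run through further natural coupons, since these preserve dinaturality.

\begin{lemma}\label{L:finger}
 Let $\nu_{V,Z} \in \mathrm{End}_\calC(V \otimes Z)$ be natural in $V$ and $Z$. Suppose an opening contains a coupon $\nu_{V,Z}$, where $V$ is a finger and $Z$ is any row of strands, possibly including other parts of the same arc. Then its value is unchanged if this coupon is replaced by $\id_V \otimes \nu_{\one,Z}$.
\end{lemma}

\begin{proof}
 By \eqref{E:natural}, the coupon splits into a coupon $\delta_V : V \otimes \calE^* \to V$ on the finger and a coupon $\alpha_Z$ on the row, joined by a black edge. By uniqueness, $\delta_V$ is natural in $V$.

 Move $\delta_V$ along the finger to the top, dragging the black edge behind it. It passes through all crossings and coupons on the way, by their naturality. What lies below it is an opening $T'$ with one more black end, and $T'$ does not depend on $\nu$. Let $\chi$ be the form labeling the finger. Naturality of $\delta$ with respect to $i_{X_j}$ and $\chi$ gives
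 \[
  \delta_V (i_{X_j} \otimes \id_{\calE^*}) = i_{X_j} \delta_\calE,
  \qquad
  \chi\, \delta_\calE = \delta_\one (\chi \otimes \id_{\calE^*}).
 \]
 So the value we are computing is that of $T'$ followed by $\delta_\one$. It therefore depends only on the family $\nu_{\one,Z}$, which is the same for both coupons in the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:functor}]
 Compare two openings of $\Gamma$. Reversing the orientation of $K_j$ amounts to replacing $X_j$ by $X_j^*$ and adding the half twist $(\vartheta_{X_j} \otimes \id) c_{X_j^*,X_j}$ at the top. By the definition of $S$, this composes $f_T$ with $S$, which $\chi_j$ absorbs. Moving the end of a finger past other ends composes $f_T$ with a braiding, which $\chi_j$ also absorbs, by naturality. Moving the foot of a finger along $K_j$ is an isotopy of the opening.

 We may thus assume that the two openings use the same orientations, and framed arcs with the same endpoints. The cube is simply connected. Hence, by general position, the openings differ by isotopies, by full twists of a finger, and by passages of a finger through a strand, a finger, or a dotted circle. Apart from isotopies, these are the replacements of Lemma~\ref{L:finger} for
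 \[
  \nu_{V,Z} = \vartheta_V \otimes \id_Z, \qquad
  \nu_{V,Z} = c_{Z,V}\, c_{V,Z}, \qquad
  \nu_{V,Z} = w_{V \otimes Z}.
 \]
 So all openings have the same value. Isotopic Kirby graphs have isotopic openings, so $F_\calC$ is an isotopy invariant.

 Finally, a tensor product is opened by placing openings side by side. A composition is opened by stacking openings, with the lower fingers extended vertically on the left. In both cases the values multiply.
\end{proof}

\subsection{Proof of Proposition~\ref{P:moves}}\label{A:moves}

\begin{proof}[Proof of Proposition~\ref{P:moves}]
 We open the green components not involved in the move and apply their forms. We omit them, and the black ends, from the notation.

 Consider a slide of a strand $s$ over a green component $K$, with arbitrary labels and with orientations that agree in the band sum. Pull the band of the slide to the top, so that it joins a cap of $s$ to a cap of $K$ on its right, and cut off both caps. Label $s$ by $Z$ and $K$ by $X$. The result evaluates to $(\id_{Z \otimes Z^*} \otimes i_X) g_Z$ for some $g_Z : A \to Z \otimes Z^* \otimes \calE$.

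 The slide doubles $K$, which replaces $X$ by $Z \otimes X$, and it joins the new copy to $s$ by $\ev_Z$. The ends are now $Z \otimes X \otimes X^* \otimes Z^*$, and we move the inner pair to the right by $c_{X \otimes X^*,Z^*}$. By the definition of $\Delta$, the total effect is to replace $g_Z$ by
 \begin{equation}\label{E:slide}
  (m_Z \otimes \id_\calE)\bigl(\id_{Z \otimes Z^*} \otimes (i_Z \otimes \id_\calE)\Delta\bigr) g_Z.
 \end{equation}
 If $s$ is green, then $g_Z = (i_Z \otimes \id_\calE) f$, and \eqref{E:slide} replaces $f$ by
 \begin{equation}\label{E:green_slide}
  (\mu \otimes \id_\calE)(\id_\calE \otimes \Delta) f.
 \end{equation}

 (1) If $s$ is black, apply $\varphi$ to the last factor of \eqref{E:slide}. By Equation~\eqref{E:compatible} and the identity $m_Z(\id \otimes \coev_Z) = \id$, we get $(\id \otimes \varphi) g_Z$. If $s$ is green with label $\chi$, apply $\chi \otimes \varphi$ to \eqref{E:green_slide}. By Equation~\eqref{E:compatible}, we get $(\chi \otimes \varphi) f$. In both cases the value is the same as before the slide.

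 (2) A chain pair at $s$ is obtained by sliding $s$ over a separate $0$-framed unknot with a dotted meridian. Before this slide we have $f = f_0 \otimes w$, where $f_0$ comes from the graph without the pair. By \eqref{E:green_slide} and Equation~\eqref{E:BU}, the value after the slide is
 \[
  (\psi\mu \otimes \psi)(\id_\calE \otimes \Delta w) f_0 = \psi f_0.
 \]

 (3) Open the green component $K$ of the pair next to its dotted meridian, and let $i_X f_0$ be the evaluation without the meridian. With the meridian, it becomes
 \[
  (w_X \otimes \id_{X^*})\, i_X f_0 = i_X \mu (w \otimes \id_\calE) f_0.
 \]
 By Equation~\eqref{E:BM}, the value is $\varepsilon f_0 = i_\one f_0$. This is the evaluation with $K$ labeled by $\one$, that is, with the pair erased.
\end{proof}

\end{document}
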